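# Large weights in neural network approximation: optimal rates and a VP ≠ VNP barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caragea, Lee, Maly, Pfander and Voigtlaender found the optimal approximation rate of logarithmic-depth modReLU networks with polynomially bounded weights, and asked whether the weight bound can be removed. We prove that their rate remains optimal for weights up to $\exp\exp(W^{o(1)})$, where $W$ is the number of weights. We then prove that extending this to $\exp\exp(W^{\delta})$, for any fixed $\delta>0$, would imply $\mathsf{VP}\ne\mathsf{VNP}$. Both results also hold for logistic, tanh and softplus networks. The barrier applies to two older problems as well: the VC dimension of sigmoid networks of small depth, and the depth dependence of the VC dimension of piecewise polynomial networks. Finally, we remove the weight bound completely for modReLU networks with one hidden layer and for those of unrestricted depth.

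## 1. Introduction

### 1.1 Setting

A network of depth $L$ is a composition of $L$ affine maps, with an activation $\sigma$ applied coordinatewise between them. Thus $L=2$ means one hidden layer. Biases count as weights. Write $\varrho(x)=\max(x,0)$.

We call four activations *standard*:

- the modReLU $\sigma(z)=\varrho(|z|-1)\,z/|z|$, with complex weights;
- the logistic function, tanh and softplus, with real weights.

Fix integers $r\ge1$ and $D\ge2$, and put $s=r/D$. Let $\mathcal F$ be the unit ball of $W^{r,\infty}([0,1]^D)$. For the modReLU we follow [1]: $D=2d$, the cube lies in $\mathbb C^d$, and targets have real and imaginary parts in this ball. Define
$$E(W,L,B)=\sup_{f\in\mathcal F}\ \inf_\Phi\ \|f-\Phi\|_\infty ,$$
where $\Phi$ has depth at most $L$ and at most $W$ nonzero weights, each of modulus at most $B$. The architecture may depend on $f$, and no continuity in $f$ is assumed.

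Let $\mathrm{VC}(W,L)$ be the largest VC dimension of the sets $\{\operatorname{Re}\Phi>0\}$ over architectures with at most $W$ weights and depth at most $L$. Constants $c,C>0$ may depend on $r,D,\sigma$.

### 1.2 Previous results

For the modReLU, [1] proves
$$E(W,C\log W,W^C)\le C(W/\log^2W)^{-s}.$$
It shows that the exponent $s$ is optimal for polylogarithmic depth and polynomially bounded weights. It leaves open the case of arbitrary weights, and the rate of very deep networks. Geuchen and Voigtlaender [2] prove $E(W,2,\infty)\le CW^{-s}$. For the modReLU, their matching lower bound requires continuous weight selection.

Entropy arguments [1, 3] give lower bounds of order $(WL\log(WB))^{-s}$. These yield the exponent $s$ only when $B\le\exp(W^{o(1)})$.

For the ReLU no weight bound is needed [4], because $\mathrm{VC}(W,L)=O(WL\log W)$, which is nearly sharp [5]. Other activations are less well understood.

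- For sigmoid networks with $U$ neurons, the best general bound is Karpinski and Macintyre's $O(W^2U^2)$ [6], even at fixed depth. The known lower bound at fixed depth is $\Omega(W\log W)$.
- For piecewise polynomial activations, Bartlett, Maiorov and Meir [7] proved $O(WL\log W+WL^2)$. It is unknown whether $L^2$ is necessary. This gap obstructs sharp rates for $\varrho^2$-networks [8].

### 1.3 New results

**Theorem 1 (optimality up to doubly exponential weights).** For every standard activation and all $W,L\ge2$, $B\ge3$,
$$E(W,L,B)\ \ge\ c\,\bigl(W\min(W,L^2)\log(W\log B)\bigr)^{-s}.$$
In particular, $E(W,L,B)\ge W^{-s-o(1)}$ if $L\le W^{o(1)}$ and $B\le\exp\exp(W^{o(1)})$.

Our main theorem shows that a barrier begins exactly where this range of weights ends. Here $\mathsf{VP}$ and $\mathsf{VNP}$ are Valiant's classes over $\mathbb C$. The open conjecture $\mathsf{VP}\neq\mathsf{VNP}$ says that the permanent has no arithmetic circuits of polynomial size.

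**Theorem 2 (the barrier).** Suppose $\mathsf{VP}=\mathsf{VNP}$. Then there are $c>0$ and $L_0$ such that the following hold.

**(a)** For every standard activation, every $\delta\in(0,1]$ and all large $W$,
$$E\bigl(W,\ \log W,\ \exp\exp(W^\delta)\bigr)\le W^{-(1+c\delta)s}.$$

**(b)** For every standard activation and all large $W$,
$$\mathrm{VC}(W,\log W)\ge W^{1+c},\qquad \mathrm{VC}(W,L_0)\ge cW\Bigl(\frac{\log W}{\log\log W}\Bigr)^2 .$$

**(c)** For $\sigma=\varrho^2$ and $L_0\le L\le W^c$, we have $\mathrm{VC}(W,L)\ge cWL^2/\log^2L$.

**Corollary 3.** Each of the following statements implies $\mathsf{VP}\ne\mathsf{VNP}$.

1. The optimality theorem [1, Theorem 7.1] holds without its weight bound.
2. Sigmoid networks of each fixed depth have VC dimension $O(W\log W)$.
3. Sigmoid networks, or modReLU networks, satisfy $\mathrm{VC}(W,L)\le W^{1+o(1)}L^{O(1)}$.
4. For some $\delta>0$, $\varrho^2$-networks satisfy $\mathrm{VC}(W,L)\le W^{1+o(1)}L^{2-\delta}$.

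At the two extremes of depth we can allow arbitrary weights.

**Theorem 4 (arbitrary weights).** For the modReLU and $W\ge 2$:

**(a)** $E(W,2,\infty)\ge c\,(W\log W)^{-s}$. Hence the rate of [2] is optimal up to a logarithmic factor.

**(b)** $E(W,\infty,\infty)\asymp W^{-2s}$, and $\mathrm{VC}(W,\infty)=O(W^2)$.

We do not decide the question of [1] for logarithmic depth and completely arbitrary weights. We show that a positive answer would prove Valiant's conjecture. A negative answer is not excluded.

### 1.4 Methods and credit

Theorem 1 combines two known techniques: replacing an activation by a spline [9], and counting sign patterns [7, 10].

Theorem 2 uses bit extraction [7], together with the principle behind the $\tau$-conjectures [11, 12]: if the permanent is easy, then highly oscillating polynomials have small or shallow circuits. Two ingredients are, to our knowledge, new.

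- A multilinear polynomial in $q$ square roots, all computed *in parallel*, can approximate any polynomial of degree below $2^q$ (proof of Lemma 6).
- Binomial coefficients with exponentially large arguments can be approximated within $\mathsf{VNP}$ to doubly exponential accuracy (Lemma 5). The usual treatment of such coefficients goes through the counting hierarchy and needs constant-free circuits or the generalized Riemann hypothesis [11, 13]. We need neither.

Theorem 4(a) uses Wronskians, as does [14]. Here they serve to continue the network analytically from a single base point.

## 2. Counting preliminaries

We use the following bound [15].

**Sign counting.** Let $M\geq1$ real polynomials in $v$ variables have degree at most $\Delta\ge1$. They realize at most $(CM\Delta)^v$ sign vectors in $\{-,0,+\}^M$. If none is the zero polynomial, the same bound holds for the number of connected components of the set where none vanishes. Here $C$ is absolute.

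Delete neurons that have no outgoing weight. Apart from constant functions, a network with $W$ weights then has at most $W$ hidden neurons and depth at most $W$. So there are $W^{O(W)}$ relevant architectures, each with at most $2W$ real parameters.

Divide $[0,1]^D$ into $m=K^D$ equal cubes, and let $Q_1,\dots,Q_m$ be the concentric cubes of half the side length. Put $\gamma=c_0K^{-r}$ with $c_0$ small. For every $\varepsilon\in\{\pm1\}^m$, a sum of bump functions gives $f\in\mathcal F$ with $f=2\gamma\varepsilon_i$ on $Q_i$.

Say that a class of networks *resolves* $K$ if, for every $\varepsilon$, one of its networks satisfies $\varepsilon_i\operatorname{Re}\Phi>\gamma$ on $Q_i$ for all $i$. A class whose approximation error is less than $\gamma$ resolves $K$. Hence, for $V\ge1$,
$$\text{if every resolved }K\text{ satisfies }K^D\le V,\text{ then }E\ge cV^{-s}.\tag{1}$$

## 3. Proof of Theorem 1

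Assume $L\le W$ and let $K$ be resolved. All pre-activations are bounded by $(CWB)^L$. Since $\sigma$ is Lipschitz, a small error in $\sigma$ is amplified by at most $(CWB)^L$.

Put $\Lambda=C(L\log(WB)+\log m)$ with $C$ large. Replacing $\sigma$ by any $\tilde\sigma$ with $|\sigma-\tilde\sigma|\le e^{-\Lambda}$ on $|z|\le e^\Lambda$ then changes the output by less than $\gamma$. So $\tilde\sigma$-networks realize all $2^m$ sign vectors at the centres of the $Q_i$.

We can take $\tilde\sigma$ piecewise polynomial, with at most $\Delta=O(\Lambda)$ pieces, degree at most $\Delta$, and piece boundaries of degree at most two.

- For the modReLU, use the annuli $2^j<|z|^2\le2^{j+1}$ for $0\le j\le 3\Lambda$. On each, replace $(|z|^2)^{-1/2}$ by its Taylor polynomial in $|z|^2$ at $3\cdot2^{j-1}$.
- For the real activations, use the affine asymptotes when $|x|>C\Lambda$, and Taylor polynomials on unit intervals otherwise. These converge geometrically, because $\sigma$ is holomorphic with at most linear growth on $|\operatorname{Im}z|\le1$.

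Fix an architecture. Suppose the pieces used in all layers before layer $\ell$ are fixed at all $m$ points. The pre-activations of layer $\ell$ are then polynomials in the parameters of degree at most $(2\Delta)^\ell$. Applying sign counting layer by layer bounds the number of output sign vectors by
$$\prod_{\ell\le L}\bigl(CmW\Delta(2\Delta)^\ell\bigr)^{2W}.$$

Alternatively, list at each point all of the at most $\Delta^W$ choices of pieces, with their boundary tests and outputs. One application of sign counting then gives the bound
$$\bigl(CmW\Delta^{W+1}(2\Delta)^L\bigr)^{2W}.$$

Sum over architectures and take logarithms:
$$m\le CW\min(W,L^2)\log(mW\log B).$$
This implies $m\le CW\min(W,L^2)\log(W\log B)$. Now apply (1). ∎

The same proof covers GELU and SiLU.

## 4. Proof of Theorem 2

We will store $n$ bits in one weight and read all of them in depth $O(\log n)$. Sections 4.1, 4.2 and 4.4 are unconditional.

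Call a quantity *moderate* if its modulus is at most $\exp(2^{n^{O(1)}})$. Throughout, $n$ is large and $q=2n+4$.

### 4.1 Binomial coefficients in VNP

A family of functions $F_n$, defined on bit strings of length $n^{O(1)}$, is *summable* if
$$F_n(x)=\sum_{y\in\{0,1\}^{p}}\ \prod_{l=1}^{p}\lambda_l^{\,e_l(x,y)},\qquad p=n^{O(1)} .$$
Here the $\lambda_l\in\mathbb C$ are arbitrary constants depending on $n$, we set $0^0=1$, and the bits $e_l(x,y)$ are computed by Boolean circuits of polynomial size.

If $e(x)$ is an integer computable in polynomial time, then $e(x)$ and $\lambda^{e(x)}$ are summable, for any constant $\lambda\ne0$. So are polynomial-time predicates. Summable functions of uniformly polynomial size are closed under conjugation, exponentially long sums and polynomially long products.

Valiant's criterion [16, Proposition 2.20] says that a family of multilinear polynomials whose coefficient function lies in $\#\mathsf P/\mathrm{poly}$ belongs to $\mathsf{VNP}$. Apply it to $\sum_{x,y}X^xZ^{e(x,y)}$ and substitute $Z_l=\lambda_l$. This shows that *a family of multilinear polynomials with summable coefficients belongs to $\mathsf{VNP}$.*

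**Lemma 5.** Let $R=2^p$ with $q+2\le p\le n^{O(1)}$. There is a summable function $b$ such that
$$\Bigl|b(k,l)-\binom kl\Bigr|\le e^{-R}\qquad(0\le k,l<2^q).$$

*Proof.* Let $G=R^{-2}\mathbb Z[i]$, $\epsilon=e^{-R^2/10}$, and
$$w(x,y)=R^{-2}e^{-\pi R^2|y-x|^2}\,\mathbf 1[\,|y-x|\le 1/4\,].$$

*Quadrature.* Let $|x|\le1$. Let $P$ be a polynomial in $y,\bar y$ of degree at most $R$, and let $\|P\|$ be the sum of the moduli of its coefficients. We claim that
$$\Bigl|\sum_{y\in G}w(x,y)P(y,\bar y)-R^2\!\int_{\mathbb C}P(y,\bar y)\,e^{-\pi R^2|y-x|^2}\,dA(y)\Bigr|\le\epsilon\|P\|.\tag{2}$$

Since $|P|\le\|P\|e^{R|y-x|}$, removing the cutoff from $w$ changes the sum by at most $\|P\|e^{-\pi R^2/16+O(R)}$.

Now apply Poisson summation. The zero frequency gives the integral. At frequency $R^2\nu$, with $\nu\in\mathbb Z^2\setminus\{0\}$, complete the square. The result has modulus $e^{-\pi R^2|\nu|^2}$ times that of a Gaussian mean of $P$, with its argument in $\mathbb R^2$ shifted by $-i\nu$. This mean is at most $C\|P\|e^{R|\nu|}$. Summing over $\nu$ proves (2).

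*Powers.* The Gaussian mean of $y^k$ is $x^k$. So for $0\le k\le R$, (2) gives
$$\Bigl|\sum_{y\in G}w(x,y)y^k-x^k\Bigr|\le\epsilon .$$
For $x\in\frac14G$ with $|x|\le\frac12$ and $k<2^j$, define $T_0(x,0)=1$ and
$$T_j(x,k)=x^{k\bmod 2}\sum_{y\in G}w(x^2,y)\,T_{j-1}(y,\lfloor k/2\rfloor).$$
Every $y$ that contributes has $|y|\le\frac12$. The maximal error $\epsilon_j$ in $T_j(x,k)\approx x^k$ satisfies $\epsilon_j\le(1+\epsilon)\epsilon_{j-1}+\epsilon$. Thus $T=T_{q+1}$ has error $O(q\epsilon)$.

Unrolled, $T$ is a sum over $q+1$ lattice points, each described by $O(p)$ bits. Each Gaussian factor is an integer power of $e^{-\pi/(256R^6)}$, with exponent computable in polynomial time. Hence $T$ is summable.

*Binomials.* Let $M=2^q$. The Gaussian mean at $x=0$ of $y^a\bar y^M$ is $M!/(\pi R^2)^M$ if $a=M$, and zero otherwise. The mean of $y^{M-l}(1+y)^k\bar y^M$ is therefore $\binom kl M!/(\pi R^2)^M$. Set
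$$b(k,l)=\frac{(\pi R^2)^M4^k}{M!}\sum_{y\in G}w(0,y)\,T(y,M-l)\,T\Bigl(\frac{1+y}4,k\Bigr)\,T(\bar y,M).$$
This function is summable. Since $3M\le R$, (2) applies, and the error is at most $Cq\,(4\pi R^2)^M\epsilon\le e^{-R}$. ∎

### 4.2 Reading bits with a multilinear polynomial

For $0\le N<2^n$, let $N_0,\dots,N_{n-1}$ be the binary digits of $N$, and put $t_N=2^{-n}(N+\frac12)$. With $J=2^{q-1}$, define
$$g_j(t)=2^{n+1}\operatorname{Im}\Bigl(1+\frac{i\pi2^{n-j}t}{J}\Bigr)^{J},\qquad 0\le j<n.$$
Then
$$(-1)^{N_j}g_j(t)\ge3\qquad\text{whenever }|t-t_N|\le2^{-q}.\tag{3}$$

To see this, note that $(-1)^{N_j}\sin(\pi2^{n-j}t_N)\ge2^{-j}\ge2\cdot2^{-n}$. The $J$-th power has modulus at least one. Its argument differs from $\pi2^{n-j}t_N$ by at most
$$\pi2^{n-q}+\frac{(\pi2^n)^3}{3J^2}<\tfrac12\,2^{-n}.$$

The polynomials $g_j$ have exponential degree. The next lemma replaces them by multilinear polynomials in $q$ variables.

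**Lemma 6.** Let $g=g_j$. In each case below there is a real multilinear polynomial $P$ in $q$ variables, with summable and moderate coefficients, that has the stated property.

**(a)** For suitable moderate $A_1,\dots,A_q\ge1$, independent of $j$, and $u_i(t)=\frac{A_i}2\bigl(\sqrt{1+4t/A_i}-1\bigr)$,
$$|P(u_1(t),\dots,u_q(t))-g(t)|\le1\qquad(0\le t\le1).$$

**(b)** For any given $\eta\in(0,1]$ with $1/\eta$ moderate,
$$\bigl|P(X,X^2,X^4,\dots,X^{2^{q-1}})-g\bigl((X-1)/\eta\bigr)\bigr|\le1\qquad(1\le X\le2).$$

*Proof.* (a) For $A\ge1$ and a polynomial $h$, define $E_0^Ah$ and $E_1^Ah$ by
$$h(U)\equiv(E_0^Ah)(t)+U\,(E_1^Ah)(t)\pmod{U^2+AU-At}.$$
Induction on $k\ge1$ gives $U^k\equiv At\,F_{k-1}+UF_k$, where $F_0=0$ and
$$F_k=\sum_{0\le l\le (k-1)/2}\binom{k-1-l}{l}(-A)^{k-1-2l}(At)^l.\tag{4}$$
So both operators at least halve the degree.

Multiplication by $U$ sends a remainder $h_0+Uh_1$ to $Ath_1+U(h_0-Ah_1)$. Hence, for $\deg h\le J$,
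$$\|E_0^Ah\|+\|E_1^Ah\|\le(2A)^J\|h\|.$$

Let $S_0=\max_j\|g_j\|$, and define
$$A_{i+1}=2qJS_i,\qquad S_{i+1}=(2A_{i+1})^JS_i .$$
Since $\log S_{i+1}\le(J+1)\log(4qJS_i)$, these numbers are moderate for $i\le q$.

Put $h_\emptyset=g$. For $\alpha\in\{0,1\}^i$ and $\beta\in\{0,1\}$, put $h_{\alpha\beta}=E_\beta^{A_{i+1}}h_\alpha$. Then $\sum_{\alpha\in\{0,1\}^i}\|h_\alpha\|\le S_i$. Consider
$$H_i(t)=\sum_{\alpha\in\{0,1\}^i}h_\alpha(t)\prod_{l\le i}u_l(t)^{\alpha_l}.$$

We have $u_{i+1}+u_{i+1}^2/A_{i+1}=t$. Therefore $H_{i+1}$ is obtained from $H_i$ by replacing each $h_\alpha(t)$ with $h_\alpha(u_{i+1}(t))$. On $[0,1]$ we also have $0\le u_l\le1$ and $|t-u_l|\le1/A_l$. It follows that
$$|H_{i+1}-H_i|\le JS_i/A_{i+1}=1/(2q).$$
Since $J<2^q$, the $h_\alpha$ with $\alpha\in\{0,1\}^q$ are constants. So $H_q$ is multilinear in $u_1,\dots,u_q$, and $|H_q-g|\le\frac12$.

Expand each of these constants as a product of matrices in the monomial basis. It becomes a sum of at most $2^{q^2}$ terms. By (4) and the definition of $g$, each nonzero term is a product of $q+1$ binomial coefficients and a summable, moderate factor. The arguments of the binomials are computable in polynomial time.

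Replace the binomials by the function $b$ of Lemma 5, and take real parts. The coefficients become summable, and each changes by at most $e^{-R}$ times a moderate quantity independent of $R$. For $R=2^{n^C}$ with $C$ large, the total change is at most $\frac12$.

(b) Write $g(t)=\sum_k c_kt^k$. The coefficient of $X^l$ in $g((X-1)/\eta)$ is
$$\sum_kc_k\eta^{-k}(-1)^{k-l}\binom kl .$$
Use the binary digits of $l$ to write $X^l$ as a multilinear monomial in the $X^{2^i}$. Then replace the binomials as in (a). ∎

### 4.3 A compressed lookup table

A *scheme* is a real circuit with affine gates of arbitrary fan-in and the unary gates $x^2$, $\varrho$ and $\varphi$. Here

- $\varphi(x)=(x^2+4)^{-1/2}$ for the modReLU;
- $\varphi(x)=e^x$, applied only on $[0,1]$, for the other standard activations.

Its size is the number of gates and wires. Squares give binary products.

We use three published facts. In the first two, $P$ has $O(n)$ variables, degree $O(n)$ and an arithmetic circuit of size $n^{O(1)}$.

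- **(F1)** $P$ has a circuit of size $n^{O(1)}$ and depth $O(\log n)$, with binary products and sums of arbitrary fan-in [17].
- **(F2)** $P$ has a depth-four circuit of size $2^{O(\sqrt n\log n)}$ whose products have fan-in $O(\sqrt n)$ [18].
- **(F3)** Suppose an integer polynomial in $v$ variables has degree at most $\Delta\ge2$ and coefficients of at most $\tau$ bits. If it is nonpositive somewhere, then it is nonpositive at a point of norm at most $2^{\tau\Delta^{O(v)}}$ [19].

**Lemma 7.** Suppose $\mathsf{VP}=\mathsf{VNP}$, and let $M$ be moderate. Every table $\{0,\dots,M-1\}\to\{0,1\}$ is computed by a scheme of size $O(M/n)+n^{O(1)}$ and depth $O(\log n)$, with moderate constants. The underlying graph does not depend on the table.

*Proof.* We first decode $n$ bits from one number.

For the modReLU, encode $N$ by $x=\sqrt{t_N}$. Each $u_i(x^2)$ costs $O(1)$ gates, because
$$\sqrt{1+4x^2/A}=\tfrac12(4+y^2)\varphi(y),\qquad y=4x/\sqrt A .$$
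Apply Lemma 6(a).

For the other activations, encode $N$ by $t_N$, and take $\eta=2^{-q}$ and $X=e^{\eta t_N}$. Each $X^{2^i}$ costs one exponential gate, and $|(X-1)/\eta-t_N|\le\eta$. Apply Lemma 6(b).

In both cases the inputs to the polynomial $P_j$ lie in $[0,2]^q$, and (3) gives $(-1)^{N_j}P_j\ge2$.

These polynomials lie in $\mathsf{VNP}$, so they have circuits of polynomial size. The bound is uniform in $j$, since we may choose the hardest $j$ for each $n$. Separate real and imaginary parts to make the circuits real, and apply (F1).

Next we make the constants moderate. Keep the graph and regard its $n^{O(1)}$ constants as a variable vector $\xi$. The output has degree $n^{O(1)}$. Its coefficient vector $\kappa(\xi)$ is an integer polynomial map of degree $n^{O(1)}$ with moderate coefficients.

Round the coefficient vector of $P_j$ to a rational vector $\kappa^*$ with moderate common denominator. For a sufficiently large moderate integer $Z$, and sufficiently fine rounding, the inequality
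$$\|\kappa(\xi)-\kappa^*\|_2^2\le Z^{-2}$$
is solvable, and every solution gives a polynomial within $1$ of $P_j$ on $[0,2]^q$. By (F3) there is a moderate solution.

The resulting polynomial $\tilde P_j$ satisfies $(-1)^{N_j}\tilde P_j\ge1$. Thus
$$N_j=\varrho(-\tilde P_j)-\varrho(-\tilde P_j-1).$$

Now split the table into blocks of $n$ bits. Consider two functions of the integer index $k$: the code of the block containing $k$, and $k\bmod n$. Both extend to bounded continuous piecewise linear functions with $O(M/n+1)$ pieces, the first with values in $[0,1]$. One layer of $\varrho$-gates computes them. Decode the block and output
$$\sum_{j<n}\varrho\bigl(1-|(k\bmod n)-j|\bigr)\,N_j .\qquad∎$$

### 4.4 From schemes to networks

Let $T\ge2$. The identity and each unary gate can be approximated within $1/T$ on $[-T,T]$ by a network of fixed architecture with weights $T^{O(1)}$. For the exponential we claim this only on $[-1,2]$. The constructions are as follows.

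- For the modReLU and real $x$, we have exactly
$$\sigma(x+2i)-\sigma(x-2i)=4i(1-\varphi(x)),$$
and also $\varrho(x)=T\sigma(1+x/T)$ when $|x|\le T$.
- Let $\psi=\varphi$ for the modReLU and $\psi=\sigma$ otherwise. Then $\psi$ is analytic and not a polynomial. Take $x_0$ with $\psi^{(k)}(x_0)\ne0$. The $k$-th difference of $\psi$ at $x_0$ with step $hx$, divided by $h^k\psi^{(k)}(x_0)$, equals $x^k+O_k(h|x|^{k+1})$. This gives $x^k$ in constant depth with $O(k)$ weights.
- For the logistic function and softplus, $T\sigma(x-\log T)=e^x+O(1/T)$ on $[-1,2]$. Moreover, $\varrho(x)$ is within $O(1/T)$ of $x\sigma(Tx)$ and of $\sigma(Tx)/T$, respectively. The function tanh is an affine rescaling of the logistic function.

Follow every affine gate by an identity gate, and insert further identity gates to make the scheme layered. A scheme of size $S$ and depth $\ell$ is then a uniform limit, on compact sets of inputs, of networks with $O(S\ell)$ weights and depth $O(\ell)$.

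Suppose $\ell=O(\log n)$, and the size, inputs and constants are moderate. Then all gate values and all error amplification factors are moderate. So any accuracy with moderate reciprocal is reached with moderate weights.

For the modReLU we also need the real coordinates of the input. By [1, Proposition 2.1], networks of constant size approximate $\operatorname{Re}z$ and $\operatorname{Im}z$ within $\epsilon$ on bounded sets, with weights $O(\epsilon^{-3})$. The rest of the network has a moderate Lipschitz constant, so the weights remain moderate.

### 4.5 Completion of the proof

**(a)** It suffices to treat real $f$. Let $\omega(x)=\varrho(1-|x|)$. For $\mu\in\{0,\dots,K\}^D$, let $p_\mu$ be the Taylor polynomial of $f$ of degree $r-1$ at $\mu/K$, with coefficients rounded to $O(\log K)$ bits. As in [4],
$$f^*(x)=\sum_\mu p_\mu(x)\prod_{\nu=1}^D\omega(Kx_\nu-\mu_\nu)$$
satisfies $\|f-f^*\|_\infty\le CK^{-r}$.

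Split this sum into the $3^D$ residue classes of $\mu$ modulo $3$. Within a class, the supports of the one-dimensional hats are separated. So in each coordinate there are two piecewise linear functions with $O(K)$ pieces: the sum of the hats, and a function equal to $\mu_\nu$ on the support of the hat with index $\mu_\nu$.

Use the latter functions to form the index $\sum_\nu\mu_\nu(K+1)^{\nu-1}$. Read the coefficients of $p_\mu$ from $O(\log K)$ tables, evaluate $p_\mu(x)$, and multiply by the $D$ sums of hats. The index is correct wherever their product is nonzero.

By Lemma 7, this computes $f^*$ by a scheme of depth $O(\log n)$ and size
$$O\bigl(K+(K^D/n+n^{O(1)})\log K\bigr).$$

Choose $a\geq1$ large, independently of $\delta$. Put $n=\lfloor W^{\delta/(2a)}\rfloor$, and take $K^D\asymp Wn/\log^2W$ with a small implied constant. Since $D\ge2$, we have $K\le W^{3/4}$.

For large $W$, Section 4.4 gives a network with at most $W$ weights and depth at most $\log W$. Its weights are at most $\exp(2^{n^a})\le\exp\exp(W^\delta)$. Its error is at most
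$$C(Wn/\log^2W)^{-s}\le W^{-(1+\delta/(4a))s}.$$

**(b)** Apply Lemma 7 with $n=\lfloor W^{1/(2a)}\rfloor$ and $M\asymp Wn/\log W$, and subtract $\frac12$ from the output. The resulting architecture shatters $M$ points, which gives the first bound.

For the second bound, use (F2) in place of (F1). No control of the weights is needed. The identity
$$x_1\cdots x_k=\frac1{2^kk!}\sum_{\varepsilon\in\{\pm1\}^k}\varepsilon_1\cdots\varepsilon_k\Bigl(\sum_i\varepsilon_ix_i\Bigr)^k$$
and the power gates of Section 4.4 implement every product in constant depth. The table then needs $O(M/n)+2^{O(\sqrt n\log n)}$ weights and constant depth. Take $n\asymp(\log W/\log\log W)^2$ and $M\asymp Wn$, with small implied constants.

**(c)** The activation $\varrho^2$ gives squares and the identity exactly, and gives $\varrho$ as a limit of difference quotients. So it emulates every scheme without $\varphi$-gates.

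Let $\eta=2^{-q-3}$. Encode $n$ integers $N^{(1)},\dots,N^{(n)}<2^n$, hence $n^2$ bits, by
$$X=\exp\Bigl(\sum_{k=1}^n\eta^k\,t_{N^{(k)}}\Bigr).$$
Compute $X,X^2,\dots,X^{2^{q-1}}$ once, by repeated squaring. Then perform $n$ rounds.

At the start of round $k$, the first $k-1$ terms have been removed from the exponent. Therefore
$$\bigl|(X-1)/\eta^k-t_{N^{(k)}}\bigr|\le3\eta\le2^{-q}.$$
Lemma 6(b) with $\eta^k$, together with (3) and (F1), recovers all digits of $N^{(k)}$ in depth $O(\log n)$.

Now multiply each stored power $X^{2^i}$ by $\exp(-2^i\eta^kt_{N^{(k)}})$. This factor is a product of $n$ affine functions of the recovered digits, so the update also has depth $O(\log n)$.

The whole decoder has size $n^{O(1)}$ and depth $O(n\log n)$. Precede it by the constant-depth block selector from Lemma 7, with $\asymp W$ blocks of $n^2$ bits. For $n\asymp L/\log L$ and $L\le W^c$, this fits within $W$ weights and depth $L$. It shatters $\asymp Wn^2$ points. ∎

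Corollary 3 follows, since each of its statements contradicts a part of Theorem 2.

## 5. Proof of Theorem 4

### 5.1 One hidden layer

Let $K$ be resolved by modReLU networks with $W$ hidden neurons and parameters $\theta\in\mathbb R^{O(W)}$. By (1), it suffices to prove $m=O(W\log W)$. We may assume $m\ge W$. Below, "poly" denotes a bound $m^C$ independent of $\theta$.

The values of the network at $m$ points involve $mW$ square roots. We show that their signs can be recovered, by polynomial tests of degree poly, from $\theta$ and the square roots at a single point.

**Step 1: restriction to a curve.** Take a polygonal path on $[0,1]$, with Lipschitz constant at most $m$ in the maximum norm, that visits the centre of $Q_i$ at time $i/m$. Its Bernstein polynomial $\Gamma$ of degree $16m^2K^2$ is within $1/(8K)$ of it. Hence there are intervals $I_i\subset[0,1]$ of length $1/(8mK)$ with $\Gamma(I_i)\subset Q_i$.

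For real $t$,
$$\operatorname{Re}\Phi(\Gamma(t))=\sum_{j=1}^{2W+1}\mathbf 1[q_j(t)>1]\,g_j(t),\qquad g_j=p_jq_j^{-e_j},\quad e_j\in\{0,\tfrac12\}.\tag{5}$$
Here $p_j,q_j$ are nonzero real polynomials in $(t,\theta)$ of degree poly, and $q_j\ge0$. For the output bias take $q_j=2$ and $e_j=0$.

Resolving $K$ is an open condition on the parameters. We may therefore assume that $\theta$ avoids any given proper algebraic subset.

**Step 2: a differential equation.** The Wronskians in $t$ have the form
$$w_i=\operatorname{Wr}(g_1,\dots,g_i)=g_1\cdots g_i\,R_i,$$
where $R_i$ is rational in $(t,\theta)$ of degree poly. Reorder the terms so that $R_1,\dots,R_k\not\equiv0$ and $\operatorname{Wr}(g_1,\dots,g_k,g_j)\equiv0$ for all $j$.

Every branch of every $g_j$ then solves
$$\frac{\operatorname{Wr}(g_1,\dots,g_k,F)}{w_k}=F^{(k)}+b_1F^{(k-1)}+\dots+b_kF=0.\tag{6}$$
The $b_j$ are rational in $(t,\theta)$ of degree poly, with a common denominator $\chi$ of degree poly.

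For generic $\theta$, let $Z\subset\mathbb C$ consist of the zeros in $t$ of $\chi$, of all $p_j$, $q_j$ and $q_j-1$, and of the numerators and denominators of the $R_i$. Then $|Z|\le z_0$, where $z_0=\mathrm{poly}$.

The operator in (6) has the classical factorization
$$(\partial-a_k)\cdots(\partial-a_1),\qquad a_i=\frac{w_i'}{w_i}-\frac{w_{i-1}'}{w_{i-1}},\quad w_0=1.$$
Each $a_i$ has the form $\sum_{\zeta\in Z}\mu_\zeta/(t-\zeta)$, with $\sum|\mu_\zeta|\le P$ for some $P=\mathrm{poly}$.

By induction on $i$, the coefficient of $\partial^{i-j}$ in $(\partial-a_i)\cdots(\partial-a_1)$ is a combination of products of $j$ factors $(t-\zeta)^{-1}$. The moduli of the coefficients in this combination sum to at most $\binom ij(P+k)^j$. Thus
$$|b_j(t)|\le\Bigl(\frac{k(P+k)}{\operatorname{dist}(t,Z)}\Bigr)^j.\tag{7}$$
This bound does not depend on the size of the weights.

**Step 3: paths avoiding $Z$.** Choose an integer $H=\mathrm{poly}$, and put $h=1/H$, so that each set
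$$T_i=\{t\in h\mathbb Z:\ [t,t+h]\subset I_i\}$$
has more than $2z_0$ elements.

Call $t\in h\mathbb Z\cap[0,1]$ *good* if the vertical line through $t$ has distance at least $h/2$ from $Z$. At most $z_0$ grid points are not good. So a majority of each $T_i$ is good.

Fix a good $t_0$. Also fix $\tau\in h\mathbb Z\cap[0,1]$ such that the horizontal line at height $\tau$ has distance at least $h/2$ from $Z$. There are at most $(H+1)^2$ possible pairs $(t_0,\tau)$. Join $t_0$ to each grid point $t$ by the path
$$t_0\to t_0+i\tau\to t+i\tau\to t.$$

By (7), there is an integer $M=\mathrm{poly}$ with $|b_j|\le M^j$ at distance at least $h/4$ from $Z$. For a solution $F$ of (6), the vector $Y=(M^{-a}F^{(a)})_{0\le a<k}$ satisfies $Y'=AY$ there, with $\|A\|\le kM$ in the maximum norm. Put $\eta=h/(16k^2M)$.

**Step 4: recovering a sign.** Let $t$ be good. Let $F$ be a solution near $t_0$ whose continuation along the path is real and has a constant nonzero sign on $I=[t,t+(k-1)\eta]$. Put
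$$S_t(F)=\sum_{a<k}F(t+a\eta).$$

By the mean value theorem for finite differences, each $F^{(a)}$ with $a<k$ has modulus at most $(2/\eta)^a|S_t(F)|$ somewhere in $I$. Hence
$$\max_I\|Y\|\le(2/\eta)^k|S_t(F)|+k^2M\eta\max_I\|Y\|.$$
The last term can be absorbed on the left. Gronwall's inequality along the path, whose length is at most $3$, then gives
$$|S_t(F)|\ge\tfrac12(\eta/2)^ke^{-3kM}\|Y(t_0)\|=e^{-\mathrm{poly}}\|Y(t_0)\|.\tag{8}$$

Divide the path and $I$ into at most $4/\eta$ steps of length $\eta$. The disc of radius $2\eta$ about the start of a step stays at distance at least $h/4$ from $Z$. On this disc, the fundamental matrix normalized at the centre has norm at most $2$. Its Taylor polynomial of degree $\nu$ therefore approximates the transition matrix of the step within $2^{1-\nu}$.

Replace every transition matrix by this approximation. We obtain a linear functional $\tilde S_t$ of $Y(t_0)$ with
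$$|\tilde S_t(F)-S_t(F)|\le e^{\mathrm{poly}}\,2^{-\nu}\|Y(t_0)\|,$$
where the factor $e^{\mathrm{poly}}$ is independent of $\nu$. By (8), a suitable $\nu=\mathrm{poly}$ ensures
$$\operatorname{sign}\operatorname{Re}\tilde S_t(F)=\operatorname{sign}F(t).\tag{9}$$

**Step 5: counting.** Treat the real numbers $v_j=g_j(t_0)$ as $2W+1$ additional variables.

The Taylor coefficients in Step 4 come from repeated differentiation of $Y'=AY$, so they are rational in $\theta$ of degree poly. The ratios $g_j^{(a)}(t_0)/v_j$ are rational of degree poly as well. Multiply $\operatorname{Re}\tilde S_t(g_j)$ by the squared modulus of a denominator common to all $j$. This gives a real polynomial $\Lambda_{t,j}(\theta,v)$ of degree poly. It is defined for every grid point $t$, and the multiplier is positive when $t$ is good.

Let $t\in T_i$ be good. Continuation along the path changes $g_j$ at most by a sign relative to its branch in (5). By (9), this sign is $\operatorname{sign}(p_j(t)\Lambda_{t,j})$. Put
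$$\kappa_{t,j}=\mathbf 1[q_j(t)>1]\,\operatorname{sign}\bigl(p_j(t)\Lambda_{t,j}\bigr).$$
Then $\sum_j\kappa_{t,j}g_j$ continues to the function (5) on $I$. A second application of (9) gives
$$\varepsilon_i=\operatorname{sign}\sum_j\kappa_{t,j}\Lambda_{t,j}.$$
So $\varepsilon_i$ is the majority value of these signs over *all* $t\in T_i$. In particular, we need not record which points are good.

Fix $(t_0,\tau)$. Sign counting in the $O(W)$ variables $(\theta,v)$ allows at most $m^{O(W)}$ arrays $(\kappa_{t,j})$. For each array, it allows at most $m^{O(W)}$ sign vectors of the sums. Therefore
$$2^m\le(H+1)^2m^{O(W)},$$
and $m=O(W\log W)$. ∎

### 5.2 Unrestricted depth

*Upper bound.* ReLU networks of a fixed width and depth $\ell$ approximate the real Sobolev ball with error $O(\ell^{-2s})$ [20, Theorem 1]. Emulate such a network by Section 4.4. It is already layered, so $O(\ell)$ modReLU weights suffice.

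*Lower bound.* Fix an architecture and $m$ input points. For each point and each choice of active neurons, evaluate the network formally. Represent each value as a fraction $a/b$ with $a$ complex and $b\ge0$. An inactive neuron returns $0/1$, and an active neuron applies
$$\frac ab\longmapsto\frac{a(|a|-b)}{b|a|}.$$
All numerators and denominators are continuous functions of $\theta\in\mathbb R^{2W}$. They are computed by $O(W)$ real additions, subtractions and multiplications, and at most $W$ square roots.

Consider the tests $|a|^2-b^2$ at the neurons and $\operatorname{Re}a$ at the output. There are at most $m2^W(W+1)$ of them. Their signs determine the true active neurons, layer by layer, and then the output signs.

Each test $F(\theta)$ is an eigenvalue of a matrix of size at most $2^W$ whose entries are polynomials in $\theta$ of degree $2^{O(W)}$. To see this, maintain a matrix $M_x$ for each computed quantity $x$, and a common vector $v\ne0$ with $M_xv=xv$. Sums and products preserve this property. For $y=\sqrt x$, take
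$$M_y=\begin{pmatrix}0&M_x\\ I&0\end{pmatrix},$$
replace $v$ by $(yv,v)$, and replace each earlier matrix $M$ by $\operatorname{diag}(M,M)$.

The characteristic polynomial therefore gives an identity
$$F^k\bigl(p(\theta)+F\,G(\theta,F)\bigr)=0,$$
where $p$ and $G$ are polynomials and $p\not\equiv0$ has degree $2^{O(W)}$. By continuity, the zero set of $F$ is both open and closed in $\{p\ne0\}$. So the sign of $F$ is constant on each component of $\{p\ne0\}$.

Strict output signs survive a small perturbation of $\theta$, so we may assume that none of these polynomials $p$ vanishes. By sign counting, the architecture realizes at most $(m2^{O(W)})^{2W}$ strict sign vectors.

A small change of the output bias makes any labelling strict. Hence $\mathrm{VC}(W,\infty)=O(W^2)$. Summing over the $W^{O(W)}$ architectures shows that every resolved $K$ has $K^D=O(W^2)$. Now (1) gives $E(W,\infty,\infty)\ge cW^{-2s}$. ∎
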